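\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\kk}{\Bbbk}
\newcommand{\eb}{\mathbf{e}}
\newcommand{\calO}{\mathcal{O}}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Hom}{Hom}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title{Toric rings of $(0,1)$-polytopes with class groups of fixed rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Higashitani and Matsushita showed that Hibi rings, stable set rings of perfect graphs and normal edge rings have torsionfree class groups, and classified them in ranks $1$ and $2$. We study the same questions for all $(0,1)$-polytopes. We classify those of rank $2$ and deduce that they are normal with torsionfree class group. In every rank, we prove that all of them arise from finitely many by wedges, so that only finitely many class groups occur. For the three original families, we prove torsionfreeness after normalization with no hypothesis on the graph, and we determine their intersections in all ranks.
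\end{abstract}

\section{Introduction}

\subsection{Background}
Let $P$ be a $(0,1)$-polytope and $\kk[P]$ its toric ring over a field $\kk$. We write $\Cl(P)$ for the divisor class group of the normalization of $\kk[P]$. Its rank is
$$\rank P=(\text{the number of facets of }P)-(\dim P+1).$$

Higashitani and Matsushita \cite{HM} considered order polytopes $\calO_\Pi$ of posets, stable set polytopes $\Stab_G$ of perfect graphs, and edge polytopes $P_G$ of graphs with the odd cycle condition. Let ${\bf Order}_n$, ${\bf Stab}_n$ and ${\bf Edge}_n$ be the sets of equivalence classes of these polytopes with rank $n$. Their results are of three kinds:
\begin{itemize}
\item the class groups are torsionfree (for order polytopes this is due to \cite{HHN});
\item the members of rank $1$ or $2$ can be listed, and they are all order polytopes;
\item for $n=3$, a computer check shows that none of the three sets contains another.
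\end{itemize}

Matsushita then asked about normality, torsionfreeness and classification for arbitrary $(0,1)$-polytopes (\cite[Question 2]{M1} and \cite[Problems 1--3]{M2}). He proved that compressed polytopes have torsionfree class groups, and that $(0,1)$-polytopes of rank at most $1$ are equivalent to order polytopes. In each rank $r\ge3$ he found both a non-normal example and a normal example with torsion. In rank $2$ he obtained partial results, and found a normal family which does not consist of order polytopes. It is the convex hull
$$P_{n_1,n_2,n_3}\subset\RR^{n_1}\times\RR^{n_2}\times\RR^{n_3}$$
of the origin, the unit vectors, and all sums of three unit vectors, one from each factor. Matroid polytopes of small rank are treated in \cite{KM}.

\subsection{Results}
We extend each of the three results of \cite{HM}. Equivalence of polytopes always means affine equivalence. For $r\ge1$, let
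$$q(r)=\binom{r+\ell}{\ell}\le(r+1)^{\ell},\qquad\text{where }\ell=\lfloor\log_2r\rfloor+2.$$
We begin with torsion.

\begin{thm}\label{main:torsion}
\begin{itemize}
\item[(1)] For every graph $G$, the groups $\Cl(\Stab_G)$ and $\Cl(P_G)$ are torsionfree.
\item[(2)] Every $(0,1)$-polytope $P$ of rank at most $2$ is normal, and $\Cl(P)$ is torsionfree.
\item[(3)] For each $r\ge 1$, only finitely many groups occur as $\Cl(P)$ for $(0,1)$-polytopes $P$ of rank $r$. Their torsion subgroups are generated by at most $q(r)$ elements.
\item[(4)] If $T$ is a finite abelian group, then for all large $r$ there is a normal $(0,1)$-polytope $P$ with $\Cl(P)\cong\ZZ^r\oplus T$.
\end{itemize}
\end{thm}

The bound $2$ in (2) is optimal by Matsushita's examples. Parts (2) and (3) come from two classification theorems. The first settles the rank $2$ case of \cite[Problems 1--3]{M2}.

\begin{thm}\label{main:two}
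A $(0,1)$-polytope of rank $2$ is equivalent either to an order polytope or to a $k$-fold pyramid over some $P_{n_1,n_2,n_3}$, where $k\ge0$.
\end{thm}

The lists in rank $1$ and $2$ consist of finitely many shapes with variable multiplicities. The second theorem shows that this persists in every rank. A facet has \textit{width one} if all vertices outside it lie on one parallel hyperplane. The \textit{wedge} over such a facet doubles it without changing normality or the class group (Subsection~\ref{sec:wedge}). Let $\nu(P)$ be the number of distinct elements of $\Cl(P)$ represented by the prime divisors of the facets. This number is also unchanged by wedges.

\begin{thm}\label{main:all}
Let $P$ be a $(0,1)$-polytope of rank $r\ge1$.
\begin{itemize}
\item[(1)] All but at most $q(r)$ facets of $P$ have width one.
\item[(2)] We have $\nu(P)\le2^{r+1}+q(r)$. If $P$ is compressed, then $\nu(P)\le2^r+r$, and equality holds for the stable set polytope of some perfect graph.
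\item[(3)] Up to equivalence, $P$ is obtained by wedges over facets of width one from a $(0,1)$-polytope of rank $r$ with at most $2^{r+2}+q(r)$ facets. There are finitely many such polytopes for each $r$.
\end{itemize}
\end{thm}

Thus the general bounds in (2) and (3) are optimal up to constant factors. We do not determine the best constants, nor whether $q(r)$ can be replaced by a polynomial, and we do not make the finite list explicit for $r\ge3$. For arbitrary polytopes, a finiteness theorem in a similar spirit was proved by Padrol \cite{P}, under the assumption that there are few vertices as well as few facets.

Finally, we find the intersections of the three families. Let $G(\Pi)$ denote the comparability graph of $\Pi$.

\begin{thm}\label{main:meet}
Let $\Pi$ be a poset and $G$ an arbitrary graph.
\begin{itemize}
\item[(1)] $\calO_\Pi$ is equivalent to $\Stab_G$ if and only if $\Pi$ is X-free and $G\cong G(\Pi)$.
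\item[(2)] $\calO_\Pi$ is equivalent to an edge polytope if and only if $\Pi$ has no antichain of size $3$.
\item[(3)] $\Stab_G$ is equivalent to an edge polytope if and only if the complement of $G$ is bipartite.
\end{itemize}
In {\rm(2)} and {\rm(3)}, the edge polytope can be taken to be that of a bipartite graph.
\end{thm}

The ``if'' parts are known: (1) is due to Hibi and Li \cite{HL}, (2) is the classical ladder description of planar distributive lattices, and (3) appears in \cite{MOS}.

\subsection{Organization}
Section~\ref{sec:pre} fixes notation and introduces weights and wedges. Section~\ref{sec:torsion} proves Theorem~\ref{main:torsion} (1) and (4). Section~\ref{sec:two} treats rank $2$, and Section~\ref{sec:all} treats arbitrary rank. Section~\ref{sec:rel} compares the three families. No computer calculation is used.

\section{Preliminaries}\label{sec:pre}

\subsection{Toric rings and class groups}
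Let $P$ be a $(0,1)$-polytope of rank $r$. Let $M$ be the group and $C$ the real cone generated by the vectors $(v,1)$, where $v$ is a vertex. Let $h\in M^*=\Hom(M,\ZZ)$ be the last coordinate. The normalization of $\kk[P]$ is $\kk[C\cap M]$. Two $(0,1)$-polytopes are equivalent if and only if their toric rings are isomorphic as graded algebras \cite{G}.

Let $F_1,\ldots,F_N$ be the facets, and let $x_1,\ldots,x_N\in M^*$ be the corresponding primitive forms which are nonnegative on $C$. We use these \textit{facet forms} to embed $M$ in $\ZZ^N$. With $L=M\otimes\RR$, we then have
$$C=L\cap\RR^N_{\ge0},\qquad P=\{x\in C:h(x)=1\},\qquad \Cl(P)=\ZZ^N/M;$$
see \cite[Chapter 4]{BG} for the last formula. The class $D_i$ of $\eb_i$ is the class of the divisor of $F_i$. By the Smith normal form,
$$\Cl(P)\cong\ZZ^r\oplus T(P),\qquad\text{where }T(P)=M^*/(\ZZ x_1+\cdots+\ZZ x_N).$$
Both $\rank P$ and $T(P)$ are additive under joins, which correspond to tensor products of rings.

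A \textit{$(0,1)$-form} is a linear form on $L$ whose values on the vertices lie in $\{0,1\}$. Since $x_i$ is primitive, $F_i$ has width one if and only if $x_i$ is a $(0,1)$-form. We call $P$ \textit{compressed} if all its facets have width one. We use the following facts.
\begin{itemize}
\item[(F1)] For $i\ne k$ there is a vertex $v$ with $v_i>0=v_k$.
\item[(F2)] A linear form on $L$ which is nonnegative on $C$ equals $\langle c,\cdot\rangle$ for some $c\in\RR^N_{\ge0}$ (Farkas' lemma).
\item[(F3)] The $(0,1)$-forms span the dual space of $L$.
\item[(F4)] An affine space of dimension $a$ contains at most $2^a$ points with coordinates in $\{0,1\}$, and four such points in a plane form a parallelogram. Indeed, some projection to $a$ coordinates is injective on the space.
\end{itemize}

\subsection{Weights}
Let $L_0=\{x\in L:h(x)=0\}$. Denote the images of $\eb_i$ by
$$w_i\in\RR^N/L\cong\RR^r\qquad\text{and}\qquad\hat w_i\in\RR^N/L_0\cong\RR^{r+1}.$$
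We call $w_i$ a \textit{weight}. All vertices have the same image $b$ in $\RR^N/L_0$, and $P=\{x\ge0:\sum x_i\hat w_i=b\}$. Up to scaling, the vertices are the nonnegative linear relations of minimal support among the weights. Every relation supported on $\supp u$, for a vertex $u$, is a multiple of $u$. In particular, if $w_i=0$, then $P$ is a pyramid over $F_i$.

\begin{lem}\label{lem:parallel}
If $i\neq j$ and $w_i=\theta w_j\ne0$ with $\theta>0$, then $F_i$ and $F_j$ have width one and $\hat w_i=\hat w_j$.
\end{lem}
\begin{proof}
Put $z=\eb_i-\theta\eb_j\in L$. Since $w_i\ne0$, (F1) shows that at least two vertices lie outside $F_i$. Let $u\ne v$ be any two of them. Then $u_j=v_j=0$, and
$$u-u_iz=\alpha u',\qquad v-v_iz=\beta v'$$
for vertices $u',v'$ and $\alpha,\beta>0$. The four vertices are distinct and satisfy $v_iu+u_i\beta v'=u_iv+v_i\alpha u'$. By (F4), the four coefficients are equal. Hence $u_i=v_i$ and $\alpha=\beta=1$. It follows that $F_i$ has width one, and so does $F_j$ by symmetry. Finally, $z=u-u'\in L_0$ and $\theta=u'_j=1$.
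\end{proof}

\subsection{Wedges}\label{sec:wedge}
For a nonzero $(0,1)$-form $f$, let
$$P^f=\{(p,t):p\in P,\ 0\le t\le f(p)\}.$$
This is a special case of the chimney construction of \cite{HPPS}.

\begin{lem}\label{lem:chimney}
The polytope $P^f$ is a $(0,1)$-polytope with $T(P^f)\cong T(P)/\ZZ f$. It is normal if and only if $P$ is normal.
\end{lem}
\begin{proof}
The vertices are the points $(v,0)$, and the points $(v,1)$ with $f(v)=1$. They generate $M\oplus\ZZ$. The facet forms are $t$, $f-t$ and those $x_i$ which differ from $f$. This gives the formula for $T(P^f)$.

If $m$ is a sum of vertices of $P$, then exactly $f(m)$ summands have $f=1$. Hence $(m,t)$ is a sum of vertices of $P^f$ for every integer $0\le t\le f(m)$, and normality passes from $P$ to $P^f$. The converse holds because $P$ is a face of $P^f$.
\end{proof}

If $F_i$ has width one, then $P^{x_i}$ is the \textit{wedge} over $F_i$. It is obtained by writing $x_i$ as a sum of two nonnegative variables, that is, by repeating $\hat w_i$. The two new facets have the same class, so $\Cl(P)$ and $\nu(P)$ do not change.

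\begin{lem}\label{lem:wedge}
Let $F_i,F_j$ be distinct facets of width one with $\hat w_i=\hat w_j$. Then $D_i=D_j$. If a third facet $F_k$ of width one has $\hat w_k=\hat w_i$, then $P$ is equivalent to the wedge of $F_k$ over a facet of width one.
\end{lem}
\begin{proof}
If $u$ is a vertex with $u_i=1$, then $u-\eb_i+\eb_j$ is also a vertex. Thus $\eb_i-\eb_j\in M$.

The map $x\mapsto(x+x_k(\eb_i-\eb_k),x_k)$ identifies $P$ with $(F_k)^{x_i}$. Starting from an interior point, move the coordinates $x_i$ and $x_k$ into $x_j$. This gives a point of $P$ at which only $x_i$ and $x_k$ vanish. Hence $x_i$ defines a facet of $F_k$.
\end{proof}

\subsection{The three families}
Graphs are finite and simple. The polytopes $\calO_\Pi$, $\Stab_G$ and $P_G$ are the convex hulls of the indicator vectors of the poset ideals of $\Pi$, the stable sets of $G$ and the edges of $G$, respectively. Order polytopes are compressed and normal, and their facets correspond to the cover relations of $\widehat\Pi=\Pi\cup\{\hat0,\hat1\}$ \cite{S}. The chain polytope of $\Pi$ is $\Stab_{G(\Pi)}$.

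We call $\Pi$ \textit{X-free} if no element has both two incomparable elements below it and two incomparable elements above it. In that case $\calO_\Pi$ is equivalent to $\Stab_{G(\Pi)}$ \cite[Theorem 2.1]{HL}.

\section{Class groups and their torsion}\label{sec:torsion}

\subsection{Stable set rings and edge rings of arbitrary graphs}

\begin{proof}[Proof of Theorem~\ref{main:torsion} {\rm(1)}]
For any graph, the coordinates and the forms $h-\sum_{v\in Q}x_v$, where $Q$ is a maximal clique, are facet forms of $\Stab_G$. They generate $M^*$. This is the argument of \cite{HM}, which does not need perfectness.

The edge polytope of a graph is the join of those of its components, and the bipartite case is covered by \cite[Theorem 1.1]{HM}. So let $G$ be connected and non-bipartite, with vertex set $V$. Then $M$ is the lattice of vectors in $\ZZ^V$ with even sum, and $M^*=\ZZ^V\cup(\frac12+\ZZ)^V$. Let $\Phi\subset M^*$ be generated by the facet forms. The edge vectors of a spanning subgraph span a space whose codimension is the number of its bipartite components. This gives the following criterion.
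\begin{itemize}
\item[($*$)] Suppose that $f\in M^*$ satisfies $f(u)+f(v)\ge0$ on every edge, and that the spanning subgraph of edges with equality has exactly one bipartite component. Then $f$ is an integer multiple of a facet form, so $f\in\Phi$.
\end{itemize}

As in \cite{HM}, start from a single vertex and enlarge a stable set $S$ by adding vertices at distance $2$ from it for as long as possible. The edges meeting $S$ then form a connected spanning bipartite graph. By ($*$), the form with value $-\frac12$ on $S$ and $\frac12$ elsewhere lies in $\Phi$. It remains to prove $\eb_v\in\Phi$ for each $v\in V$.

Let $C_1,\ldots,C_k$ be the bipartite components of $G\setminus v$, and let $R$ be the union of the other components. Let $s_j\in\ZZ^V$ be $1$ on one side of $C_j$, $-1$ on the other side and $0$ elsewhere, with the value $1$ at some neighbor of $v$. Call $C_j$ \textit{odd} if $v$ has neighbors on both sides, and \textit{even} otherwise.

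If $C_j$ is even, then $G\setminus C_j$ is connected and non-bipartite, so $s_j\in\Phi$ by ($*$). Choose signs $\sigma_j=\pm1$, with $\sigma_j=-1$ for every even $C_j$. Then ($*$) gives
$$g_\sigma=\eb_v+\sum_j\sigma_js_j\in\Phi,$$
and it gives $g_\sigma/2\in\Phi$ if $R=\emptyset$. There are three cases.
\begin{itemize}
\item[(i)] If all $C_j$ are even, then $\eb_v=g_\sigma+\sum_js_j\in\Phi$.
\item[(ii)] If $R=\emptyset$, take $\sigma$ and $\sigma'$ opposite on all odd components. Then $\eb_v=g_\sigma/2+g_{\sigma'}/2+\sum_{C_j\text{ even}}s_j\in\Phi$.
\item[(iii)] Let $R\ne\emptyset$ and $u\in C_j$. The component of $G\setminus u$ containing $v$ contains $R$, so it is non-bipartite. The other components lie in the bipartite graph $C_j$, so they are even with respect to $u$. By (i), $\eb_u\in\Phi$. Hence all $s_j$ lie in $\Phi$, and so does $\eb_v$. \qedhere
\end{itemize}
\end{proof}

\subsection{Prescribed torsion}

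\begin{proof}[Proof of Theorem~\ref{main:torsion} {\rm(4)}]
A join with a square raises the rank by one and keeps the torsion. Taking joins, it therefore suffices to realize $T=\ZZ/n\ZZ$ for $n\ge2$ in some rank.

Let $R_n$ be the convex hull of points $u_1,\ldots,u_{2n},y_1,y_2$ whose only affine relation is $\sum u_i=n(y_1+y_2)$. For $|S|=n$ and $j\in\{1,2\}$, the indicator function $g_{S,j}$ of $\{u_i:i\in S\}\cup\{y_j\}$ is affine. These functions span all affine functions, so they embed $R_n$ as a $(0,1)$-polytope. Its toric ideal is generated by one binomial with a squarefree term, so $R_n$ is normal \cite[Proposition 13.15]{St}.

Each facet omits one $u_i$ and one $y_j$, and its form has the values $n$ at $u_i$ and $1$ at $y_j$. These forms generate the group of all $f\in M^*$ with $n\mid f(u_i)$ for every $i$. Hence $f\mapsto(f(u_i))_i$ induces an isomorphism
$$T(R_n)\cong\Big\{a\in(\ZZ/n\ZZ)^{2n}:\sum a_i=0\Big\}.$$

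Consider the forms $g_{S,1}$ for which $S$ contains both or neither of $1,2$. They generate the kernel of the surjection $a\mapsto a_1-a_2$ onto $\ZZ/n\ZZ$. Indeed, one set containing both reduces us to $a_1=a_2=0$. The $n$-subsets of $\{3,\ldots,2n\}$ generate these vectors: take differences if $n\ge3$, and the set $\{3,4\}$ if $n=2$. Applying Lemma~\ref{lem:chimney} to these forms in turn gives a normal $(0,1)$-polytope with torsion $\ZZ/n\ZZ$.
\end{proof}

\section{Toric rings whose class groups have rank $2$}\label{sec:two}

\begin{proof}[Proof of Theorem~\ref{main:two}]
A pyramid over an order polytope is an order polytope, so we may assume that all weights are nonzero.

Suppose that every vertex has support of size $2$. Then each weight has an opposite weight. The weights lie on two lines, since three such lines would give a vertex with support of size $3$. By (F1), each of the four rays carries at least two weights. By Lemma~\ref{lem:parallel}, the vertices are the vectors $\eb_i+\eb_j$ with $w_i,w_j$ opposite. So $P$ is a join of two products of two simplices. This is the order polytope of two chains placed below one element and two chains placed above it.

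Now let $o$ be a vertex with support $\{1,2,3\}$. Use the vectors $o_k\hat w_k$ as a basis of $\RR^3$, so that $b=(1,1,1)$. Rescale each remaining $\hat w_i$ so that its largest entry is $1$, and let $A$ be the $3\times(N-3)$ matrix with these columns. Then $P$ is equivalent to
$$\{y\ge0:Ay\le(1,1,1)^{\top}\}.$$
The weights are positive multiples of the classes modulo $\RR(1,1,1)$ of the three unit vectors and of the columns. We use two properties.
\begin{itemize}
\item[(a)] No row is entrywise at most a convex combination of the other two, since every row defines a facet.
\item[(b)] Suppose that the columns $\alpha,\beta$ have no entry $1$ in a common row. Then $\alpha+\beta\le(1,1,1)$, and there are rows $k,l$ with $(\alpha_k,\beta_k)=(1,0)$ and $(\alpha_l,\beta_l)=(0,1)$.
\end{itemize}
To see (b), note that the $2$-face in the coordinate plane of $\alpha,\beta$ is not a triangle. By (F4) it is the unit square.

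\medskip
\noindent\underline{Step 1: no column has three distinct entries.}

Suppose that $\alpha=(1,p,q)$ with $p<q<1$. By (a), some column $\beta$ has $\beta_1<\beta_2$. By (b), every column with first entry less than $1$ has first entry $0$, and has an entry $1$ in a row where $\alpha$ vanishes. In particular, $p=0$ or $q=0$.

Let $p=0<q$. The columns with first entry less than $1$, including $\beta$, have the form $(0,1,s)$ with $s\le1-q$. Comparing with $\beta$ by (b), the other columns have the form $(1,0,s')$ or $(1,1,s'')$. Moreover, $s+s'\le1$ for all $s$ and $s'$ which occur. Let $\theta\in(0,1]$ be the largest $s'$. Then row $3$ is at most $\theta$ times row $1$ plus $1-\theta$ times row $2$, contrary to (a).

Let $p<q=0$. The columns with first entry less than $1$ have the form $(0,s,1)$. As $\beta_2>0$, the previous case forces $\beta=(0,1,1)$. By (a), some column $\gamma$ has $\gamma_3<\gamma_2$, and necessarily $\gamma_1=1$. Consider the face on which row $1$ is tight and only the coordinates of $\alpha,\beta,\gamma$ can be nonzero. With $s=y_\gamma$ and $t=y_\beta$, it is the polygon
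$$0\le s\le1,\qquad0\le t\le\min\{1-p(1-s)-\gamma_2s,\ 1-\gamma_3s\}.$$
The second upper bound is strictly smaller at $s=0$, and the first is strictly smaller at $s=1$. So the polygon has a vertex with $0<s<1$ and $t>0$. It also has the vertex $(0,0)$, with neighbors $(1,0)$ and $(0,1)$. This contradicts (F4).

\medskip
\noindent\underline{Step 2: the remaining columns.}

If a column has its only entry $1$ in row $k$, then its weight is a positive multiple of $w_k$ by Step 1. By Lemma~\ref{lem:parallel}, this column is $\eb_k$. Every other column has an entry $s_k<1$ in some row $k$ and two entries $1$. We say that it has \textit{type $k$}; its weight is a negative multiple of $w_k$. If $\eb_k$ is also a column, then $s_k=0$ by (b).

Suppose that some type, say type $3$, does not occur. Comparing rows $1$ and $2$ with row $3$ by (a), we see that $\eb_1$ and $\eb_2$ occur. So the columns fall into possibly empty sets $E_1,E_2,E_3,B_1,B_2$, consisting of copies of
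$$\eb_1,\quad\eb_2,\quad\eb_3,\quad(0,1,1),\quad(1,0,1),$$
respectively. Make each set a chain, and put $B_2$ below $E_1\cup E_3\cup B_1$ and $E_2\cup E_3$ below $B_1$. The resulting poset is X-free and $P$ is its chain polytope. Hence $P$ is equivalent to an order polytope.

Suppose that all three types occur, and choose an index $a_k$ of type $k$ for each $k$. The face $F$ with support $\{1,2,3,a_1,a_2,a_3\}$ has five vertices: $o$, the vertices $v_k$ with support $\{k,a_k\}$, and a vertex $o'$ with support $\{a_1,a_2,a_3\}$. In the coordinates $y_{a_k}$, the $v_k$ are the unit vectors and $o'=(t_1,t_2,t_3)$ with all $t_k>0$.

The nonzero $(0,1)$-forms on $F$ vanishing at $o$ are the sums $\sum_{k\in S}y_{a_k}$ with $\sum_{k\in S}t_k=1$. By (F3), there are at least three such sets $S$. No one of them contains another, so they are the three singletons or the three pairs. Thus $v_1+v_2+v_3$ equals $2o+o'$ or $o+2o'$. Starting from $o'$ instead of $o$ if necessary, we may assume the latter, so that $t_k=\frac12$.

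All three rows are tight at $o'$, so $s_k=0$ for each $k$. The coordinate $y_{a_k}$ takes both values $1$ and $\frac12$. By Lemma~\ref{lem:parallel}, each type therefore occurs exactly once. The other columns are copies of $\eb_k$, say $n_k-1$ of them. Thus $P$ arises from $F$ by $n_k-1$ wedges over $\{x_k=0\}$ for each $k$. The map $o'\mapsto0$, $v_k\mapsto\eb_k$, $o\mapsto(1,1,1)$ identifies $F$ with $P_{1,1,1}$ and $x_k$ with the $k$th coordinate. Hence $P$ is equivalent to $P_{n_1,n_2,n_3}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:torsion} {\rm(2)}]
Rank at most $1$ is treated in \cite{M1,M2}. Order polytopes are normal with torsionfree class group \cite{HHN}. So is $P_{n_1,n_2,n_3}$ \cite{M2}, and pyramids preserve both properties. Now apply Theorem~\ref{main:two}.
\end{proof}

\section{Toric rings whose class groups have arbitrary rank}\label{sec:all}

Let $P$ have rank $r\ge1$, and let $J$ be the set of indices of the facets which do not have width one.

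\subsection{A graph on the facets}
Let $\Gamma$ be the graph on $[N]$ in which $i\ne j$ are adjacent if some vertex $v$ of $P$ has $v_i,v_j>0$. In this section ``vertex'' refers to a vertex of $P$ unless another polyhedron is named. A vertex \textit{meets} a subset of $[N]$ if its support does. Two subsets are \textit{anticomplete} if they are disjoint and no edge of $\Gamma$ joins them.

Let $\Lambda$ be the set of $\lambda\in\RR^N_{\ge0}$ with $\langle\lambda,v\rangle=1$ for every vertex $v$. Each $\lambda\in\Lambda$ is a linear form on $\RR^N/L_0$, whose value at $\hat w_i$ is its $i$th coordinate $\lambda(i)$. A \textit{component} of $\lambda$ is a connected component $K$ of the subgraph of $\Gamma$ induced on $\supp\lambda$. Let $\lambda^K\in\RR^N$ agree with $\lambda$ on $K$ and vanish elsewhere.

\begin{lem}\label{lem:span}
The form $\langle\lambda^K,\cdot\rangle$ is $1$ on the vertices meeting $K$ and $0$ on the others. The vectors $\lambda^K$, for all $\lambda\in\Lambda$ and all components $K$, span $\RR^N$.
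\end{lem}
\begin{proof}
The support of a vertex is a clique of $\Gamma$, so it meets only one component of $\lambda$. This proves the first claim.

Let $f$ be a $(0,1)$-form. By (F2), $f$ and $h-f$ are represented by vectors $c,c'\ge0$, and $\lambda=c+c'\in\Lambda$. The supports of $c$ and $c'$ are anticomplete, so $c$ is a sum of some of the $\lambda^K$. By (F3), the span of all $\lambda^K$ therefore maps onto the dual of $L$. Applying (F2) to $h-\varepsilon\sum x_i$ for small $\varepsilon>0$ gives a strictly positive element of $\Lambda$. So $\Lambda$ spans $L_0^\perp$, which contains the kernel $L^\perp$ of this map.
\end{proof}

Let $A$ be the union of pairwise anticomplete sets $A_1,\ldots,A_s$. For $y\in\RR^A_{\ge0}$, let $Q(y)$ be the set of $x\in C$ which agree with $y$ on $A$. If it is nonempty, it is a pointed polyhedron with recession cone $Q(0)$. Let $y^t$ agree with $y$ on $A_t$ and vanish elsewhere. No vertex meets two of the $A_t$, so
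\begin{equation}\label{eq:sum}
Q(y)=Q(y^1)+\cdots+Q(y^s).
\end{equation}
The extreme points of $Q(y^t)$ are nonnegative combinations of vertices meeting $A_t$. Moreover, if $z\in L$ is supported on $A$ and $y,y+z\ge0$, then
\begin{equation}\label{eq:shift}
Q(y+z)=Q(y)+z.
\end{equation}
We use two standard facts on Minkowski sums of pointed polyhedra with a common recession cone. Summands can be cancelled, and the directions of the bounded edges of a sum are exactly those of its summands.

Say that $Y\subset[N]$ is \textit{separated} from $j$ if some linear form on $L$ is $1$ on all vertices meeting $\{j\}$ and $0$ on all vertices meeting $Y$. Then $Y$ and $\{j\}$ are anticomplete. Let $W(Y)$ denote the linear span of the $w_l$ with $l\in Y$.

\begin{lem}\label{lem:indep}
\begin{itemize}
\item[(1)] Let $j\in J$, and let $Y$ be a union of pairwise anticomplete sets $Y_1,\ldots,Y_s$, each separated from $j$. Then $w_j\notin W(Y)$.
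\item[(2)] Let $i,j\notin J$ be adjacent, and let $Y$ be anticomplete to $\{i,j\}$. Then $w_i\notin W(Y)$.
\end{itemize}
\end{lem}
\begin{proof}
In both parts, let $y$ be the restriction to $A$ of a large multiple of the sum of all vertices meeting $Y$. It is positive on $Y$, zero elsewhere, and $Q(y)\ne\emptyset$.

(1) Take $A=\{j\}\cup Y$, and suppose that $z=\eb_j+z'\in L$ with $z'$ supported on $Y$. By \eqref{eq:sum} and \eqref{eq:shift},
$$Q(\eb_j)+Q(y+z')=Q(y^1)+\cdots+Q(y^s)+z.$$
The vertices outside $F_j$ induce a connected subgraph of the edge graph of $P$, as each has an increasing path to the face maximizing $x_j$. Since $j\in J$, some edge $[u,v]$ of $P$ has $0<u_j<v_j$. Then $[u/u_j,v/v_j]$ is a bounded edge of $Q(\eb_j)$. Its direction $\delta=u/u_j-v/v_j$ is therefore that of a bounded edge of some $Q(y^t)$. The form separating $Y_t$ from $j$ vanishes at all extreme points of $Q(y^t)$. But its value on $\delta$ is $1/u_j-1/v_j\ne0$, a contradiction.

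(2) Take $A=\{i,j\}\cup Y$, and suppose that $z=\eb_i+z'\in L$ with $z'$ supported on $Y$. Then
\begin{align*}
Q(y)+z&=Q(\eb_i)+Q(y+z'),\\
Q(\eb_j)+Q(y)+z&=Q(\eb_i+\eb_j)+Q(y+z').
\end{align*}
A vertex $u$ with $u_i=u_j=1$ lies in $Q(\eb_i+\eb_j)$, so all these polyhedra are nonempty. Cancelling gives $Q(\eb_i)+Q(\eb_j)=Q(\eb_i+\eb_j)\ni u$. This is impossible, because $u$ spans an extreme ray of $C$.
\end{proof}

\subsection{Facets which do not have width one}
We attach to each $j\in J$ a polynomial of degree $\ell$. The repeated halving below is in the spirit of Yannakakis' protocol for cliques and stable sets \cite{Y}.

\begin{proof}[Proof of Theorem~\ref{main:all} {\rm(1)}]
Assume $J\ne\emptyset$. A \textit{stage} consists of a nonempty set $X\subset J$ and a list of pairwise anticomplete sets $Y_1,\ldots,Y_s$, each separated from every element of $X$. With $Y=\bigcup Y_t$, its \textit{size} is
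$$m=\dim W(X\cup Y)-\dim W(Y).$$
By Lemma~\ref{lem:indep} (1), $m\ge1$. The initial stage has $X=J$ and the empty list, and its size is at most $r$.

Let $\lambda\in\Lambda$, and let $K$ be a component of $\lambda$ meeting $X$. Replace $X$ by $X\cap K$, and append $Y_{s+1}=(X\cap\supp\lambda)\setminus K$ to the list. By Lemma~\ref{lem:span} this is again a stage, which we call a \textit{child}. Its size $m_K$ is the codimension of $U_K=W(Y\cup Y_{s+1})$ in $U=W(Y\cup(X\cap\supp\lambda))$. For $K\ne K'$ we have $U_K+U_{K'}=U$ and $U_K\cap U_{K'}\supset W(Y)$, so $m_K+m_{K'}\le m$. Call a child \textit{small} if $m_K\le m/2$. Then each $\lambda$ gives at most one child which is not small.

For $j\in J$, let $s(j)$ be the largest number of steps in a sequence of small children which starts at the initial stage and keeps $j$ in $X$. Then $s(j)\le\lfloor\log_2r\rfloor=\ell-2$. Fix such a sequence with $s=s(j)$ steps. Let $\lambda_1,\ldots,\lambda_s$ be the forms used, and let $X$ and $Y$ belong to its last stage.

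Let $X_0$ be the set of elements of $X$ which lie in no small child of this stage. Then $j\in X_0$, and $s(l)>s$ for $l\in X\setminus X_0$. For each $\lambda\in\Lambda$, the set $X_0\cap\supp\lambda$ lies in a single component. So every $\lambda^K$ restricts on $X_0$ to $0$ or to $\lambda$. By Lemma~\ref{lem:span}, the restrictions of the elements of $\Lambda$ span $\RR^{X_0}$. Hence some linear form $\kappa$ on $\RR^N/L_0$ is $1$ at $\hat w_j$ and $0$ at $\hat w_l$ for all $l\in X_0\setminus\{j\}$. By Lemma~\ref{lem:indep} (1), some linear form $\mu$ is nonzero at $\hat w_j$ and $0$ at $\hat w_l$ for all $l\in Y$. Put
$$p_j=\lambda_1\cdots\lambda_s\,\mu\,\kappa^{\ell-s-1}.$$

Then $p_j(\hat w_j)\ne0$. Every $l\in J\setminus X$ lies in $Y$ or has $\lambda_t(l)=0$ for some $t$. Therefore $p_j(\hat w_l)=0$ for all $l\in J\setminus\{j\}$ with $s(l)\le s(j)$. It follows that the $p_j$ are linearly independent. They are homogeneous of degree $\ell$ in $r+1$ variables, so $|J|\le q(r)$.
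\end{proof}

\subsection{Facets of width one}

\begin{prop}\label{prop:count}
Let $X\subset[N]\setminus J$, and suppose that the points $\hat w_l$ $(l\in X)$ are distinct and have an affine hull of dimension $a$. Then $|X|\le2^a$.
\end{prop}
\begin{proof}
\noindent\underline{The case where $X$ contains no edge of $\Gamma$}:

Take $A=X$, partitioned into singletons, and put $Q_l=Q(\eb_l)$. The extreme points of $Q_l$ are the vertices with $x_l=1$. A bounded edge $E$ of $\sum_lQ_l$ is a sum of faces $E_l$ of the $Q_l$, each of which is a point or an edge parallel to $E$. Parallel edges of a $(0,1)$-polytope are translates of one another. So all the edges among the $E_l$ have the same length. Let $\varepsilon_E(l)=\dim E_l\in\{0,1\}$.

If $z\in L$ is supported on $X$ and $y$ is large, then $\sum(y_l+z_l)Q_l=\sum y_lQ_l+z$. Comparing lengths gives $\sum z_l\varepsilon_E(l)=0$. Thus the $(0,1)$-vector $(\varepsilon_E(l))_E$ is a linear function of $w_l$, and hence of $\hat w_l$. By (F4), it suffices to show that these vectors are distinct.

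Suppose that $\varepsilon_E(i)=\varepsilon_E(j)$ for all $E$, where $i\ne j$. Each extreme point of $\sum Q_l$ is a sum of extreme points $v^l\in Q_l$, and $v^i-v^j$ does not change along bounded edges. The graph of bounded edges is connected. So the extreme points of $Q_i$ are those of $Q_j$ translated by one vector $t\in L_0$. For $k\ne i,j$, the minimum of $x_k$ on both sets is $0$ by (F1). Hence $t=\eb_i-\eb_j$ and $\hat w_i=\hat w_j$, a contradiction.

\medskip
\noindent\underline{The case where $X$ contains an edge $\{i,j\}$}:

We use induction on $a$, and speak of the dimension of a subset of $X$ for that of the affine hull of its points $\hat w_l$. Let $\Lambda_i=\{\lambda\in\Lambda:\lambda(i)=1\}$, and let $N_i$ be the set of neighbors of $i$ in $X$. Define $\Lambda_j$ and $N_j$ likewise. Applying (F2) to $h-x_i$ shows that $\Lambda_i\ne\emptyset$. Every $\lambda\in\Lambda_i$ vanishes on $N_i$. If $l\in X\setminus\{i\}$ is not adjacent to $i$, then (F2) applied to $h-x_i-x_l$ gives some $\lambda\in\Lambda_i$ with $\lambda(l)\ge1$. Equality holds because some vertex has $x_l=1$.

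Suppose that all elements of $\Lambda_i$ agree on $X$. Then any one of them takes exactly the values $0$ and $1$ on $X$. Both level sets have dimension less than $a$, so $|X|\le2\cdot2^{a-1}$. The same applies if all elements of $\Lambda_j$ agree on $X$.

Otherwise, two elements of $\Lambda_i$ differ on $X$. Both are $1$ at $i$, so they are linearly independent on $X$. Hence $N_i$ has dimension at most $a-2$, and similarly so does $N_j$. The set $X\setminus(N_i\cup N_j)$ is anticomplete to $\{i,j\}$. By Lemma~\ref{lem:indep} (2), it has dimension at most $a-1$. Therefore $|X|\le2\cdot2^{a-2}+2^{a-1}=2^a$.
\end{proof}

\subsection{The number of classes and finiteness}
We recall the triangularity argument of \cite[Theorem 3.2]{M1}. Let $H_0\subset H_1\subset\cdots\subset H_c=P$ be a saturated chain of faces. Choose indices $l_t$ with $H_{t-1}=H_t\cap F_{l_t}$ and vertices $v^t\in H_t\setminus H_{t-1}$. Then
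\begin{equation}\label{eq:flag}
\big(x_{l_s}(v^t)\big)_{1\le s,t\le c}\ \text{ is triangular, and its $t$th diagonal entry is $1$ if }l_t\notin J.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main:all} {\rm(2)}]
By Proposition~\ref{prop:count}, the facets of width one give at most $2^{r+1}$ distinct vectors $\hat w_i$. Lemma~\ref{lem:wedge} and part (1) now give $\nu(P)\le2^{r+1}+q(r)$.

Let $P$ be compressed, and let $S$ be the support of a face $H_0$ of codimension $c$. The projection of $M$ to $\ZZ^{[N]\setminus S}$ has rank $c$, so it is saturated by \eqref{eq:flag}. Thus the quotient of $\Cl(P)$ by the classes $D_l$ with $l\in S$ is torsionfree. In particular, $\Cl(P)\cong\ZZ^r$.

Suppose that $D_i\ne D_j$ and $D_i-D_j\in2\Cl(P)$. Whenever the support $S$ of a face contains $i$ and $j$, the torsionfreeness above gives $z\in M\cap\ZZ^S$ with $z\equiv\eb_i+\eb_j\pmod2$.

Assume that $i$ and $j$ are not adjacent. The first case of Proposition~\ref{prop:count}, with $X=\{i,j\}$, gives a bounded edge $E$ such that, say, $E_i=[u,v]$ and $E_j=\{u'\}$. Let $S$ be the support of $E$. As $E$ is bounded, the face of $P$ with support $S$ is the triangle $uvu'$. Let $x_k$ and $x_{k'}$ define its edges opposite to $u$ and $v$. Then $k,k'\notin\{i,j\}$, and $x_i=x_k+x_{k'}$ on the span of the triangle. This contradicts $z\equiv\eb_i+\eb_j$.

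So some vertex $u$ has $u_i=u_j=1$. Taking $S=\supp u$ gives $u=\eb_i+\eb_j$, whence $D_j=-D_i$. Thus each of the $2^r$ residue classes contains at most two of the $D_i$, and if it contains two, they are opposite.

Choose such a pair $\{i,j\}$ in each residue class containing two. We claim that the lines $\RR w_i$ of these pairs are linearly independent, which gives $\nu(P)\le2^r+r$. Otherwise, take a minimal dependence among $k$ of the lines. The relation and its negative give two vertices whose supports partition the $2k$ indices. The sum of these two vertices is the sum of the $k$ vertices $\eb_i+\eb_j$. Applying $h$ gives $k=2$. But then the two pairs lie in the same residue class, a contradiction.

For equality, let $G$ consist of a clique $\{y_S:S\subset[r]\}$ and a stable set $\{v_1,\ldots,v_r\}$, with $v_k$ adjacent to $y_S$ exactly when $k\in S$. This split graph is perfect. Its maximal cliques are the given clique, numbered $0$, and the closed neighborhoods of $v_1,\ldots,v_r$. By Chv\'atal's description of the facets \cite{C}, $\Stab_G$ is compressed and
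$$\Cl(\Stab_G)=\ZZ^{r+1}/\ZZ(1,\ldots,1).$$
The classes of its facets are $\eb_1,\ldots,\eb_r$ and the vectors $\eb_0+\sum_{k\in S}\eb_k$. These $2^r+r$ classes are distinct.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:all} {\rm(3)} and Theorem~\ref{main:torsion} {\rm(3)}]
As long as three facets of width one have the same $\hat w_i$, use Lemma~\ref{lem:wedge} to replace $P$ by one of its facets. We end with a $(0,1)$-polytope of rank $r$ with at most $2\cdot2^{r+1}+q(r)$ facets. Its dimension $d$ is smaller than this number, and it is equivalent to a $(0,1)$-polytope in $\RR^d$. So there are finitely many possibilities, and wedges preserve the class group.

Finally, apply \eqref{eq:flag} with $H_0=\emptyset$. The matrix of values of the facet forms on the vertices has rank $\dim P+1$, and it has a minor equal to $1$ of size at least $\dim P+1-|J|$. Hence at most $|J|\le q(r)$ of its invariant factors exceed $1$.
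\end{proof}

The bound $q(r)$ cannot be replaced by anything sublinear. The polytope $R_n$ of Section~\ref{sec:torsion} has rank $r=2n-1$, none of its $2r+2$ facets has width one, and $T(R_n)\cong(\ZZ/n\ZZ)^r$.

\section{The relationships among ${\bf Order}_n$, ${\bf Stab}_n$ and ${\bf Edge}_n$}\label{sec:rel}

The proof of the first part uses simple vertices, which also characterize stable set polytopes among compressed polytopes \cite[Lemma 11]{B}.

\begin{proof}[Proof of Theorem~\ref{main:meet}]
(1) Sufficiency is \cite[Theorem 2.1]{HL}. Suppose that $\Stab_G$ is equivalent to $\calO_\Pi$. The origin is a simple vertex of $\Stab_G$; let it correspond to the ideal $I$. The facets through $I$ are the cover relations inside $I\cup\{\hat0\}$ and those inside $(\Pi\setminus I)\cup\{\hat1\}$. There are exactly $|\Pi|$ of them, so each $p\in I$ covers exactly one element of $\widehat\Pi$, and each $p\notin I$ is covered by exactly one. Thus the elements below any $p\in I$ form a chain, and so do the elements above any $p\notin I$. In particular, $\Pi$ is X-free.

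Put $I_p=I\setminus\{q:q\succeq p\}$ for $p\in I$, and $I_p=I\cup\{q:q\preceq p\}$ for $p\notin I$. Each $I_p$ lies on all facets through $I$ except one, so the $I_p$ are the neighbors of $I$. Identify ideals with their indicator vectors. For $p\ne q$, the vector $I_p+I_q-I$ is a vertex exactly when $p$ and $q$ are incomparable. Indeed, if $p,q$ are both in $I$ or both outside $I$, the chain conditions show that the two modified sets are disjoint exactly in this case. If $p\in I$ and $q\notin I$, the resulting set is an ideal exactly when $p\not\prec q$. In $\Stab_G$, the neighbors of the origin are the unit vectors, and $\eb_i+\eb_j$ is a vertex exactly when $i$ and $j$ are not adjacent. Hence $G\cong G(\Pi)$.

\smallskip
(2) and (3). Fix a vertex $o$ of an edge polytope. Join two other vertices $u,v$ if $u+v-o$ is a vertex. The resulting graph is bipartite. Indeed, the four edges involved form a $4$-cycle, in which $u$ and $v$ contain different ends of the edge $o$, and each contains only one.

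At the origin of $\Stab_G$, this graph contains the complement of $G$. Next, suppose that $\Pi$ has an antichain $\{p_1,p_2,p_3\}$, and let $I$ consist of the elements strictly below some $p_k$. At the vertex $I$ of $\calO_\Pi$, the ideals $I\cup\{p_k\}$ form a triangle in this graph. This proves necessity in both parts.

Conversely, if $\Pi$ has no antichain of size $3$, then it is a disjoint union of two chains $K,K'$ as a set, by Dilworth's theorem. Send an ideal $I$ to the edge $\{a_{|I\cap K|},b_{|I\cap K'|}\}$. If $G$ is covered by disjoint cliques $K,K'$, send a stable set $S$ to the edge $\{a_{S\cap K},b_{S\cap K'}\}$. Each of these maps extends to an affine equivalence with the edge polytope of a bipartite graph.
\end{proof}

In particular, the polytopes common to all three families are the order polytopes of X-free posets with no antichain of size $3$. We also obtain the comparison in \cite[Section 5]{HM} for every $n\ge3$, without a computer.

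\begin{cor}
For $n\ge3$, none of ${\bf Order}_n$, ${\bf Stab}_n$ and ${\bf Edge}_n$ is contained in the union of the other two.
\end{cor}
\begin{proof}
We enlarge the three examples of \cite{HM}. The five-element X-shaped poset together with $n-2$ isolated elements has rank $n$. It is not X-free and it has an antichain of size $3$.

The $3$-sun is a triangle with one new vertex joined to the ends of each edge. Together with $n-3$ isolated vertices, it is a chordal graph with $n+1$ maximal cliques. It is not a comparability graph, and its complement contains a triangle.

Finally, attach $n-3$ cycles of length $4$ to one vertex of $K_{2,2,2}$. The edge polytope is the join of $P_{K_{2,2,2}}$ and $n-3$ squares, so it is normal of rank $n$. Suppose that it belongs to one of the other two families. By Theorem~\ref{main:meet}, its face $P_{K_{2,2,2}}$ is then equivalent to the edge polytope of a bipartite graph. Gluing components at single vertices, we may take this graph to be connected. It has $7$ vertices and $12$ edges, so it is $K_{3,4}$. But $P_{K_{3,4}}$ has rank $1$, while $P_{K_{2,2,2}}$ has rank $3$.
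\end{proof}

\begin{thebibliography}{99}
\bibitem{B} A. Bohn, Y. Faenza, S. Fiorini, V. Fisikopoulos, M. Macchia and K. Pashkovich, Enumeration of $2$-level polytopes, arXiv:1703.01943.
\bibitem{BG} W. Bruns and J. Gubeladze, \textit{Polytopes, rings, and K-theory}, Springer, 2009.
\bibitem{C} V. Chv\'atal, On certain polytopes associated with graphs, \textit{J. Combin. Theory Ser. B} \textbf{18} (1975), 138--154.
\bibitem{G} J. Gubeladze, The isomorphism problem for commutative monoid rings, \textit{J. Pure Appl. Algebra} \textbf{129} (1998), 35--65.
\bibitem{HPPS} C. Haase, A. Paffenholz, L. C. Piechnik and F. Santos, Existence of unimodular triangulations---positive results, \textit{Mem. Amer. Math. Soc.} \textbf{270} (2021).
\bibitem{HHN} M. Hashimoto, T. Hibi and A. Noma, Divisor class groups of affine semigroup rings associated with distributive lattices, \textit{J. Algebra} \textbf{149} (1992), 352--357.
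\bibitem{HL} T. Hibi and N. Li, Unimodular equivalence of order and chain polytopes, \textit{Math. Scand.} \textbf{118} (2016), 5--12.
\bibitem{HM} A. Higashitani and K. Matsushita, Three families of toric rings arising from posets or graphs with small class groups, arXiv:2108.01347.
\bibitem{KM} M. Konoike and K. Matsushita, Matroid polytopes with small rank, arXiv:2503.22514.
\bibitem{MOS} K. Matsuda, H. Ohsugi and K. Shibata, Toric rings and ideals of stable set polytopes, arXiv:1603.01850.
\bibitem{M1} K. Matsushita, Torsionfreeness for divisor class groups of toric rings of integral polytopes, arXiv:2202.10686.
\bibitem{M2} K. Matsushita, Toric rings of $(0,1)$-polytopes with small rank, arXiv:2303.13061.
\bibitem{P} A. Padrol, Polytopes with few vertices and few facets, arXiv:1503.04129.
\bibitem{S} R. P. Stanley, Two poset polytopes, \textit{Discrete Comput. Geom.} \textbf{1} (1986), 9--23.
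\bibitem{St} B. Sturmfels, \textit{Gr\"obner bases and convex polytopes}, Amer. Math. Soc., 1996.
\bibitem{Y} M. Yannakakis, Expressing combinatorial optimization problems by linear programs, \textit{J. Comput. System Sci.} \textbf{43} (1991), 441--466.
\end{thebibliography}

\end{document}
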